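\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Betti numbers and depth of powers]{Betti numbers and depth of powers of binomial edge ideals of closed graphs}
\author{Claude}
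\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Ene, Rinaldo and Terai that every power of the binomial edge ideal of a closed graph has the same graded Betti numbers as its initial ideal. We compute these numbers and the depth function over any field. Both formulas extend to unit interval determinantal facet ideals.
\end{abstract}

\subjclass[2020]{13D02, 05E40, 13C15, 13P10}
\keywords{Binomial edge ideals, closed graphs, Betti numbers, depth function, Koszul homology}

\maketitle

\section*{Introduction}

Let $K$ be a field, $G$ a simple graph on $[n]=\{1,\ldots,n\}$, and $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The binomial edge ideal $J_G\subset S$, introduced in \cite{HHHKR,Oh}, is generated by the minors $x_py_q-x_qy_p$ with $\{p,q\}\in E(G)$. The graph is called closed if these minors are a Gr\"obner basis for the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$.

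Ene, Rinaldo and Terai \cite[Theorem 2.1]{ERT} determined the depth of all the powers of $J_G$ when $G$ is closed and $J_G$ is Cohen--Macaulay, and they found the same values for $\ini_<(J_G)$. For an arbitrary closed graph, they computed the limit of the depth and the regularity of the powers. They asked whether the depth function is always non-increasing \cite[Question 5.1]{ERT}, and they conjectured that $J_G^k$ and $\ini_<(J_G^k)$ have the same graded Betti numbers for every $k\geq1$ \cite[Conjecture 5.2]{ERT}.

The case $k=1$ is an earlier conjecture of Ene, Herzog and Hibi \cite{EHH}, which was proved by Peeva \cite{Pe}. For $k\geq2$, the conjecture was checked for paths and complete graphs in \cite{ERT}. Dohadwala, Flores-Silva, Orozco-Moya and Siegelnickel \cite{DFOS} proved it for the linear strand when $G$ has no clique with four vertices. The initial ideals of the higher powers are not squarefree, so the theorem of Conca and Varbaro \cite{CV} does not give even the equality of the depths.

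More is known on the monomial side. The ideal $\ini_<(J_G)$ is the edge ideal of a skew Ferrers graph, and Nagel and Reiner \cite{NR} found the Betti numbers of such ideals. Hoang and Vu \cite{HV} computed the Betti numbers of the powers of Ferrers ideals. Wang and Lu \cite{WL} proved that the depth function of any monomial edge ideal is non-increasing, and expressed it through the depths of the edge ideals of induced subgraphs.
\medskip

In this paper we prove the conjecture of Ene, Rinaldo and Terai in full, and we remove the Cohen--Macaulay hypothesis from their computation of the depth. To state the formulas, let $G$ be closed and let $\rho(p)$ be the largest vertex which is equal or adjacent to $p$. Write the edges as pairs $(p,q)$ with $p<q$. A \emph{chain} $C$ of length $|C|=m\geq1$ is a sequence of edges $(p_1,q_1),\ldots,(p_m,q_m)$ with $p_1\leq\cdots\leq p_m$ and $q_1\leq\cdots\leq q_m$. Set
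\begin{align*}
\gamma(C)&=\Big|\bigcup_{h=1}^m\{v: p_h<v<q_h\}\Big|+\Big|\bigcup_{h=1}^m\{v: q_h<v\leq\rho(p_h)\}\Big|,\\
\delta(C)&=\big|\{h<m:\ p_{h+1}\geq q_h \text{ and } q_{h+1}>\rho(p_h)\}\big|.
\end{align*}
In Theorem~\ref{thm:betti} we show that, for all $k\geq1$ and $i,s\geq0$,
\[
\beta_{i,\,i+2k+s}(J_G^k)=\beta_{i,\,i+2k+s}(\ini_<(J_G^k))=\sum_{|C|=k+s}\binom{\delta(C)}{s}\binom{\gamma(C)}{i-s}.
\]

The idea of the proof is the following. To each complete bipartite subgraph of the graph of $\ini_<(J_G)$ we attach an element of the Koszul complex. We show that products of these elements and their boundaries give all the Koszul homology of all the powers of $\ini_<(J_G)$. Each of the elements involves only one clique of $G$, and there it has an explicit determinantal lift. Hence every homology class lifts to $J_G^k$, and no Betti number cancels. We use iterated mapping cones in the manner of Herzog and Takayama \cite{HT}, although our colon ideals are not generated by variables. For first powers of edge ideals, the role of complete bipartite subgraphs is known from \cite{NR} and from the work of Kimura \cite{Ki}.

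The argument works for a generic matrix with any number of rows, and we present it in this generality. It then covers the unit interval determinantal facet ideals of \cite{AV,BSV} which are generated by maximal minors. For the first power of these ideals, the equality of the Betti numbers is part of a conjecture of Almousa and VandeBogert \cite{AV}, who proved it in the Cohen--Macaulay case.
\medskip

In Section~\ref{S:Depth} we deduce that, for every closed graph with at least one edge,
\[
\depth\frac{S}{J_G^k}=\depth\frac{S}{\ini_<(J_G^k)}=2n-1-\max\{\gamma(C)+\delta(C):\ |C|-\delta(C)\leq k\};
\]
see Theorem~\ref{thm:depth}. In particular, \cite[Question 5.1]{ERT} has a positive answer. Proposition~\ref{pr:dstab} gives the exact power at which the depth becomes constant, and Remark~\ref{rem:CM} recovers the formula of \cite{ERT} for the Cohen--Macaulay case. The last section contains two open problems.

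\section{Preliminaries}\label{S:Prelim}

Throughout the paper, $G$ is a graph on $[n]$ which is closed with respect to its labeling, and the labeling is such that the maximal cliques are intervals; see \cite[Theorem 2.2]{EHH}. Thus, if $p<v<q$ and $\{p,q\}\in E(G)$, then $\{p,v\},\{v,q\}\in E(G)$. It follows that the function $\rho$ is non-decreasing, and that two vertices $p<q$ are adjacent if and only if $q\leq\rho(p)$.

Fix $d\geq2$. Let $(x_{lp})$ be a generic $d\times n$ matrix, and let $S=K[x_{lp}]$ be endowed with the lexicographic order $\lex$ induced by
\[
x_{11}>\cdots>x_{1n}>x_{21}>\cdots>x_{dn}.
\]
All initial ideals refer to this order. If $d=2$, we write $x_p=x_{1p}$ and $y_p=x_{2p}$. For $a\in[n]^d$ and $D\subseteq[n]^d$, set
\[
\xb_a=x_{1a_1}\cdots x_{da_d},\qquad I(D)=(\xb_a: a\in D).
\]
The cliques of $G$ with $d$ vertices form the set
\[
D_d(G)=\{a\in[n]^d:\ a_1<\cdots<a_d\leq\rho(a_1)\},
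\]
which we assume to be non-empty. Let $[a]$ be the maximal minor on the columns $a_1,\ldots,a_d$, and set $J_{G,d}=([a]: a\in D_d(G))$. These are the unit interval determinantal facet ideals, and $J_{G,2}=J_G$. We use the known equality
\begin{equation}\label{eq:ini}
\ini_<(J_{G,d}^k)=I(D_d(G))^k\quad\text{for all }k\geq1.
\end{equation}
For $d=2$ this is \cite[Equation (3)]{ERT}, which is based on \cite{EH}. For arbitrary $d$, it is the result of Almousa, Lin and Liske \cite{ALL} that the initial algebra of the Rees algebra of $J_{G,d}$ is the Rees algebra of $I(D_d(G))$.
\medskip

We order $[n]^d$ componentwise, and we denote the componentwise minimum and maximum by $\wedge$ and $\vee$. We write $a<b$ if $a\leq b$ and $a\neq b$, and $a\ll b$ if $a_l<b_l$ for all $l$. Note that $a<b$ implies $\xb_b\lex\xb_a$. For $a\in D\subseteq[n]^d$, consider the set of variables
\[
\Gamma(a)=\Gamma_D(a)=\{x_{lp}:\ p>a_l,\ (a_1,\ldots,a_{l-1},p,a_{l+1},\ldots,a_d)\in D\}.
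\]
For $a,b\in D$, we write $a\prec b$ if $a<b$ and no variable of $\Gamma(a)$ divides $\xb_b$. We call $D$ \emph{admissible} if it satisfies the following two conditions:
\begin{itemize}
\item[(A1)] $D$ is closed under $\wedge$ and $\vee$;
\item[(A2)] $a\prec b$ implies $a\ll b$.
\end{itemize}

If $V$ is a set of variables, let $D|_V=\{a\in D:\xb_a\in K[V]\}$. For $a\in D|_V$ we have $\Gamma_{D|_V}(a)=\Gamma_D(a)\cap V$. Hence the relation $\prec$ of $D|_V$ is the restriction of that of $D$, and $D|_V$ is admissible whenever $D$ is.

\begin{Lemma}\label{lm:admissible}
The set $D_d(G)$ is admissible.
\end{Lemma}

\begin{proof}
Let $a,b\in D_d(G)$ with $a_1\leq b_1$. Both $a\wedge b$ and $a\vee b$ are strictly increasing sequences. Moreover, $\min\{a_d,b_d\}\leq\rho(a_1)$ and $\max\{a_d,b_d\}\leq\rho(b_1)$. This proves (A1).

Suppose that $a<b$, but not $a\ll b$. Reading the indices modulo $d$, we find $l$ with $a_l<b_l$ and $a_{l+1}=b_{l+1}$. If $l<d$, then $a_l<b_l<a_{l+1}$. If $l=d$, then $a_d<b_d\leq\rho(b_1)=\rho(a_1)$. In both cases, replacing $a_l$ by $b_l$ in $a$ gives an element of $D_d(G)$. Thus $x_{lb_l}\in\Gamma(a)$ and $a\not\prec b$.
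\end{proof}

\begin{Lemma}\label{lm:order}
Let $D$ be admissible and $a,a',b,b'\in D$.
\begin{itemize}
\item[(a)] No variable of $\Gamma(a)$ divides $\xb_b$ if and only if $b\leq a$ or $a\prec b$.
\item[(b)] If $a'\leq a\prec b\leq b'$, then $a'\prec b'$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The ``if'' part is clear. Assume that no variable of $\Gamma(a)$ divides $\xb_b$ and that $b\not\leq a$. Then $a<a\vee b$. Since $\xb_{a\vee b}$ divides $\xb_a\xb_b$, we even have $a\prec a\vee b$. By (A2), $a\ll a\vee b$, which forces $a\vee b=b$.

(b) By (A2), $a\ll b$, hence $a'\ll b'$. Suppose that $x_{lb'_l}\in\Gamma(a')$ for some $l$, and let $c\in D$ be obtained from $a'$ by replacing $a'_l$ with $b'_l$. Then $(c\vee a)\wedge b\in D$ is obtained from $a$ by replacing $a_l$ with $b_l$. So $x_{lb_l}\in\Gamma(a)$, contrary to $a\prec b$.
\end{proof}

A \emph{chain} in $D$ is a sequence $C=(c^1\leq\cdots\leq c^m)$ of $m=|C|\geq1$ elements of $D$. Repetitions are allowed. An index $h\geq2$ is a \emph{jump} of $C$ if $c^{h-1}\prec c^h$. We denote the number of jumps by $\delta(C)$, and we set
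\[
\xb_C=\xb_{c^1}\cdots\xb_{c^m},\qquad \Gamma(C)=\Gamma(c^1)\cup\cdots\cup\Gamma(c^m),\qquad \gamma(C)=|\Gamma(C)|.
\]
If $D$ is admissible and $h$ is a jump of $C$, then Lemma~\ref{lm:order} gives
\begin{equation}\label{eq:jump}
c^g\prec c^h\text{ for all }g<h,\quad\text{and no variable of }\Gamma(C)\text{ divides }\xb_{c^h}.
\end{equation}
In $D_2(G)$ we have
\begin{equation}\label{eq:d2}
\begin{gathered}
\Gamma(p,q)=\{x_v:p<v<q\}\cup\{y_v:q<v\leq\rho(p)\},\\
(p,q)\prec(p',q')\iff p'\geq q\text{ and }q'>\rho(p).
\end{gathered}
\end{equation}
So the notation agrees with that of the Introduction.
\medskip

Finally, let $\MK$ be the Koszul complex on all the variables of $S$. It is the exterior algebra over $S$ on the symbols $e_{lp}$, with differential $\partial e_{lp}=x_{lp}$. For a set $F$ of variables, $e_F$ denotes the product of the corresponding symbols, taken in the order $e_{11},e_{12},\ldots,e_{dn}$. We have $\partial=\partial_1+\cdots+\partial_d$, where $\partial_l$ is the $S$-linear antiderivation which sends $e_{lp}$ to $x_{lp}$ and kills the symbols of the other rows. The maps $\partial_l$ anticommute and have square zero. If $u$ is a monomial, the \emph{multidegree} of $ue_F$ is the monomial $u\prod_{v\in F}v$. Each $\partial_l$ preserves multidegrees.

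For a graded $S$-module $M$, we write $H_i(M)=H_i(\MK\otimes_SM)=\Tor_i^S(K,M)$, so that $\beta_{ij}(M)=\dim_KH_i(M)_j$. If $L$ is an ideal, we identify $\MK\otimes_SL$ with the subcomplex $L\MK$ of $\MK$. If $M$ is multigraded, we set
\[
P(M)=\sum_{i,u}\dim_KH_i(M)_u\;t^iu,
\]
where $u$ runs over the monomials.

\section{Betti numbers of powers}\label{S:Betti}

The main result of the paper is the following.

\begin{Theorem}\label{thm:betti}
Let $G$ be a closed graph, $d\geq2$, and $J=J_{G,d}$. For every $k\geq1$, the ideals $J^k$ and $\ini_<(J^k)=(\ini_<J)^k$ have the same graded Betti numbers. More precisely, for all $i,s\geq0$,
\[
\beta_{i,\,i+dk+(d-1)s}(J^k)=\sum_{|C|=k+s}\binom{\delta(C)}{s}\binom{\gamma(C)}{i-s},
\]
where $C$ runs over the chains of length $k+s$ in $D_d(G)$. All the other graded Betti numbers are zero. In particular, the Betti numbers do not depend on $K$.
\end{Theorem}

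The proof is prepared by five lemmas. In the first three, $D$ is an arbitrary admissible set and $I=I(D)$.

We have $\xb_a\xb_b=\xb_{a\wedge b}\xb_{a\vee b}$. By (A1), we may therefore sort any product of $k$ generators of $I$, and write it as $\xb_U$ for a chain $U=(u^1\leq\cdots\leq u^k)$ in $D$. The monomial $\xb_U$ determines $U$. For such a chain, define
\begin{gather*}
L_U=(\xb_W:\ W\text{ a chain of length }k,\ \xb_W\lex\xb_U),\\
V_U=\{x_{lp}:p>u^1_l\}\setminus\Gamma(U),\qquad D_U=D|_{V_U}.
\end{gather*}
The set $D_U$ is admissible, and every $b\in D_U$ satisfies $u^1\ll b$. In particular, $|D_U|<|D|$.

\begin{Lemma}\label{lm:colon}
The ideal $Q_U=L_U:\xb_U$ is equal to $(\Gamma(U))+I(D_U)$.
\end{Lemma}

\begin{proof}
If $b\in D$ and $u^h<b$, then $\xb_b\xb_U/\xb_{u^h}\in L_U$. Applying this to the elements $b$ which differ from $u^h$ in one coordinate, we get $\Gamma(u^h)\subseteq Q_U$. Applying it to $h=1$ and $b\in D_U$, we get $I(D_U)\subseteq Q_U$.

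Conversely, let $W=(w^1\leq\cdots\leq w^k)$ be a chain with $\xb_W\lex\xb_U$, and let $f=\xb_W/\gcd(\xb_W,\xb_U)$. We must show that $f\in(\Gamma(U))+I(D_U)$. Since $\xb_W\lex\xb_U$, there is an index $h$ with $w^h\not\leq u^h$. Take the largest one. We claim that
\begin{equation}\label{eq:divides}
w^h_l=p>u^h_l\quad\Longrightarrow\quad x_{lp}\mid f.
\end{equation}
Indeed, if $u^g_l=p$, then $g>h$, so $p=w^h_l\leq w^g_l\leq u^g_l=p$. Thus every index $g$ with $u^g_l=p$ also satisfies $w^g_l=p$, while $h$ satisfies only the second equality. Hence $x_{lp}$ has a larger exponent in $\xb_W$ than in $\xb_U$.

If some variable of $\Gamma(u^h)$ divides $\xb_{w^h}$, then it divides $f$ by \eqref{eq:divides}, and we are done. Otherwise, Lemma~\ref{lm:order}(a) and (A2) give $u^h\ll w^h$. Then $\xb_{w^h}$ divides $f$ by \eqref{eq:divides}. Since $u^1\ll w^h$, either $\xb_{w^h}\in(\Gamma(U))$ or $w^h\in D_U$.
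\end{proof}

A \emph{box} of $D$ is a non-empty subset of $D$ of the form $B=B_1\times\cdots\times B_d$. For a box $B$, let $e_B$ be the ordered product of the symbols $e_{lp}$ with $1\leq l\leq d$ and $p\in B_l$, and set
\[
z_B=\partial_1\cdots\partial_{d-1}(e_B)\in\MK.
\]
Then
\begin{equation}\label{eq:dz}
\partial z_B=\pm\partial_1\cdots\partial_d(e_B)=\sum_{b\in B}\pm\,\xb_b\,e_{B\setminus b}\ \in I\MK,
\end{equation}
where $e_{B\setminus b}$ is obtained from $e_B$ by deleting $e_{1b_1},\ldots,e_{db_d}$. A \emph{box cycle of order $k$} is an element of the form
\begin{equation}\label{eq:boxcycle}
\partial(z_{B^1}\cdots z_{B^r})\cdot\partial z_{B^{r+1}}\cdots\partial z_{B^{r+k-1}},
\end{equation}
where $r\geq1$ and $B^1,\ldots,B^{r+k-1}$ are boxes of $D$. By \eqref{eq:dz} and the Leibniz rule, it is a multihomogeneous cycle of $I^k\MK$.

\begin{Lemma}\label{lm:span}
For every $k\geq1$, the following hold:
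\begin{itemize}
\item[(a)] $H(I^k)$ is spanned over $K$ by the classes of the box cycles of order $k$;
\item[(b)] $P(I^k)=\sum_{|U|=k}\xb_U\,P(S/I(D_U))\prod_{v\in\Gamma(U)}(1+tv)$.
\end{itemize}
\end{Lemma}

\begin{proof}
We use induction on $|D|$. There is nothing to prove if $D=\emptyset$. Fix a chain $U=(u^1\leq\cdots\leq u^k)$.

We first describe $H(S/Q_U)$. For $i\geq0$, the connecting map
\[
H_{i+1}(S/I(D_U))\to H_i(I(D_U)),\qquad [z]\mapsto[\partial z],
\]
is an isomorphism. By statement (a) for the first power of $I(D_U)$, the space $H(S/I(D_U))$ is therefore spanned by the classes of the products
\[
w=z_{B^1}\cdots z_{B^s},\qquad s\geq0,\quad B^1,\ldots,B^s\text{ boxes of }D_U.
\]
The variables of $\Gamma(U)$ and their symbols occur neither in the generators of $I(D_U)$ nor in these products. Hence Lemma~\ref{lm:colon} and the K\"unneth formula give
\begin{equation}\label{eq:kunneth}
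H(S/Q_U)\cong\bigoplus_{F\subseteq\Gamma(U)}e_F\cdot H(S/I(D_U)),
\end{equation}
and $H(S/Q_U)$ is spanned by the classes of the elements $e_Fw$.

Set $L_U^+=L_U+(\xb_U)$, and consider the exact sequence
\begin{equation}\label{eq:ses}
0\to L_U\to L_U^+\to S/Q_U\to0,
\end{equation}
where $\xb_U$ is sent to $1$. We claim that each $e_Fw$ is, up to sign, the image of a box cycle of order $k$ which lies in $L_U^+\MK$.

Write $F$ as a disjoint union $F_1\cup\cdots\cup F_k$ with $F_h\subseteq\Gamma(u^h)$. Let $A^h$ be the Cartesian product of the sets $\{u^h_l\}\cup\{p:x_{lp}\in F_h\}$ for $1\leq l\leq d$. Each element of $A^h$ is a join of elements of $D$ which differ from $u^h$ in at most one coordinate. Thus $A^h$ is a box of $D$, and its smallest element is $u^h$. Put $z_h=z_{A^h}$. By \eqref{eq:dz},
\begin{equation}\label{eq:leading}
\partial z_h=\pm\,\xb_{u^h}e_{F_h}+\big(\text{multiples of monomials $\xb_b$ with $b\in D$, $u^h<b$}\big).
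\end{equation}
Consider the box cycle
\begin{align*}
Z&=\partial(z_1w)\,\partial z_2\cdots\partial z_k\\
&=(\partial z_1)\,w\,\partial z_2\cdots\partial z_k\ \pm\ z_1(\partial w)\,\partial z_2\cdots\partial z_k.
\end{align*}
We have $\partial w\in I(D_U)\MK$. So each term of the second summand is a multiple of a monomial $\xb_{b^1}\cdots\xb_{b^k}$ with all $b^h\in D$, $u^1\ll b^1$, and $u^h\leq b^h$ for $h\geq2$. Such a monomial belongs to $L_U$. By \eqref{eq:leading}, the first summand is congruent to $\pm\xb_Ue_Fw$ modulo $L_U\MK$. This proves the claim.

It follows that the long exact homology sequence of \eqref{eq:ses} breaks into short exact sequences
\[
0\to H_i(L_U)\to H_i(L_U^+)\to H_i(S/Q_U)\to0,
\]
and that $H(L_U^+)$ is spanned by the image of $H(L_U)$ together with classes of box cycles of order $k$. List the chains $U$ so that the monomials $\xb_U$ increase. Then the first ideal $L_U$ is zero, each later one is the preceding $L_U^+$, and the last $L_U^+$ is $I^k$. This gives (a). Together with \eqref{eq:kunneth}, it also gives (b).
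\end{proof}

\begin{Lemma}\label{lm:series}
For every $k\geq1$, we have
\[
P(I^k)=\sum_{s\geq0}\ \sum_{|C|=k+s}\binom{\delta(C)}{s}\,t^s\,\xb_C\prod_{v\in\Gamma(C)}(1+tv),
\]
where $C$ runs over the chains in $D$.
\end{Lemma}

\begin{proof}
We again use induction on $|D|$, the empty set being trivial. Let $U$ be a chain of length $k$. We have $P(S/I(D_U))=1+tP(I(D_U))$, so the formula for the first power of $I(D_U)$ yields
\[
P(S/I(D_U))=\sum_A t^{|A|}\,\xb_A\prod_{v\in\Gamma(A)\cap V_U}(1+tv).
\]
Here $A=(a^1\prec\cdots\prec a^s)$ runs over the possibly empty sequences in $D_U$ which increase with respect to $\prec$, and $\Gamma(A)$ is computed in $D$. Every $x_{lp}\in\Gamma(A)$ satisfies $p>u^1_l$. Hence $\Gamma(A)\cap V_U=\Gamma(A)\setminus\Gamma(U)$, and Lemma~\ref{lm:span}(b) becomes
\[
P(I^k)=\sum_{(U,A)}t^{|A|}\,\xb_U\xb_A\prod_{v\in\Gamma(U)\cup\Gamma(A)}(1+tv).
\]
It remains to match the pairs $(U,A)$ with $|A|=s$ bijectively with the pairs $(C,T)$, where $C$ is a chain of length $k+s$ and $T$ is a set of $s$ jumps of $C$, in such a way that $C$ is the multiset union of $U$ and $A$.

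Given $(C,T)$, let $A=(c^h)_{h\in T}$ and $U=(c^h)_{h\notin T}$. Then $u^1=c^1$. By \eqref{eq:jump} and (A2), the sequence $A$ increases with respect to $\prec$ and its entries belong to $D_U$.

Conversely, let $(U,A)$ be given. For entries $a$ of $A$ and $u$ of $U$, Lemma~\ref{lm:order}(a) shows that $a\leq u$ or $u\prec a$. So the entries of $U$ and $A$ together form a chain $C$. The entries of $A$ are distinct; let $T$ be the set of the positions where they first occur in $C$. If $h\in T$, then $h\geq2$ because $u^1\ll c^h$, and $c^{h-1}<c^h$. Whether $c^{h-1}$ comes from $U$ or from $A$, we get $c^{h-1}\prec c^h$. Thus $T$ consists of jumps. A jump is always the first occurrence of its entry, so the two constructions are inverse to each other.
\end{proof}

We now pass from the monomials to the minors. For $0\neq z\in\MK$, let $\ini(z)$ be the non-zero multihomogeneous component of $z$ whose multidegree is lexicographically largest. The next lemma is the usual degeneration criterion for a filtered complex.

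\begin{Lemma}\label{lm:criterion}
Let $L\subset S$ be a graded ideal. Assume that $H(\ini_<L)$ is spanned by classes of the form $[\ini(Z)]$, where $Z$ is a homogeneous cycle of $L\MK$. Then $\beta_{ij}(L)=\beta_{ij}(\ini_<L)$ for all $i,j$.
\end{Lemma}

\begin{proof}
Fix $j$. For a monomial $u$ of degree $j$, let $\MF_u$ be the set of the elements of $(L\MK)_j$ all of whose terms have multidegree at most $u$. Define $\MF_{<u}$ in the same way, with strict inequality. These subcomplexes form a finite filtration of $(L\MK)_j$.

Let $z=\sum_Fg_Fe_F\in\MF_u$. Each $g_F\in L$ contributes either nothing or its initial term to the component of $z$ of multidegree $u$. Conversely, each monomial of $\ini_<L$ is the initial term of a homogeneous element of $L$. Hence taking the component of multidegree $u$ gives an exact sequence of complexes
\[
0\to\MF_{<u}\to\MF_u\to((\ini_<L)\MK)_u\to0.
\]
By hypothesis, the last map is surjective in homology. Therefore
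\[
\dim_KH_i(\MF_u)=\dim_KH_i(\MF_{<u})+\dim_KH_i(\ini_<L)_u.
\]
Summing over $u$ gives the assertion.
\end{proof}

The lifts in the following lemma are Koszul cycles of Eagon--Northcott type for a single clique.

\begin{Lemma}\label{lm:lift}
For every box $B$ of $D_d(G)$ there is a homogeneous element $\tilde z_B\in\MK$ such that $\ini(\tilde z_B)=z_B$ and $\partial\tilde z_B\in J_{G,d}\MK$.
\end{Lemma}

\begin{proof}
Since $B\subseteq D_d(G)$, we have $\max B_l<\min B_{l+1}$ for $l<d$, and $\max B_d\leq\rho(\min B_1)$. Thus $W=B_1\cup\cdots\cup B_d$ is a clique of $G$. Let
\[
\omega=\sum_\phi\ \prod_{p\in W}e_{\phi(p)p},\qquad \tilde z_B=\partial_1\cdots\partial_{d-1}(\omega).
\]
Here $\phi$ runs over the maps $W\to[d]$ with $|\phi^{-1}(l)|=|B_l|$ for all $l$, and the products are taken in increasing order of $p$. The largest of the monomials $\prod_px_{\phi(p)p}$ comes from the unique non-decreasing map $\phi$, for which $\phi^{-1}(l)=B_l$. So $\ini(\omega)=e_B$. The maps $\partial_l$ preserve multidegrees, and $z_B\neq0$ by \eqref{eq:dz}. Hence $\ini(\tilde z_B)=z_B$.

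Now adjoin central indeterminates $\xi_1,\ldots,\xi_d$, and set $\theta_p=\sum_l\xi_le_{lp}$. Then $\omega$ is the coefficient of $\prod_l\xi_l^{|B_l|}$ in $\prod_{p\in W}\theta_p$. Since $\partial_l\theta_p=\xi_lx_{lp}$, the Leibniz rule gives
\[
\partial_1\cdots\partial_d\Big(\prod_{p\in W}\theta_p\Big)=\xi_1\cdots\xi_d\sum_{\substack{a_1<\cdots<a_d\\ a_1,\ldots,a_d\in W}}\pm\,[a]\prod_{p\in W\setminus\{a_1,\ldots,a_d\}}\theta_p.
\]
All these minors belong to $J_{G,d}$, because $W$ is a clique. Comparing coefficients, we obtain $\partial\tilde z_B=\pm\partial_1\cdots\partial_d(\omega)\in J_{G,d}\MK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Let $I=I(D_d(G))$. By \eqref{eq:ini}, $\ini_<(J^k)=I^k$. By Lemmas~\ref{lm:admissible} and \ref{lm:span}, $H(I^k)$ is spanned by the classes of the non-zero box cycles of order $k$. Let $Z$ be such a cycle, written as in \eqref{eq:boxcycle}, and set
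\[
\tilde Z=\partial(\tilde z_{B^1}\cdots\tilde z_{B^r})\cdot\partial\tilde z_{B^{r+1}}\cdots\partial\tilde z_{B^{r+k-1}}.
\]
By Lemma~\ref{lm:lift} and the Leibniz rule, each of the $k$ factors is a cycle of $J\MK$. Thus $\tilde Z$ is a homogeneous cycle of $J^k\MK$. Multidegrees are multiplicative and are preserved by $\partial$, so $\tilde Z$ is the sum of $Z$ and of terms of smaller multidegree. As $Z\neq0$, we get $\ini(\tilde Z)=Z$. Lemma~\ref{lm:criterion} now shows that $J^k$ and $I^k$ have the same graded Betti numbers.

Their values are read from Lemma~\ref{lm:series}. A chain $C$ of length $k+s$ and a subset of $\Gamma(C)$ with $i-s$ elements contribute $\binom{\delta(C)}{s}$ in homological degree $i$ and internal degree $d(k+s)+i-s$.
\end{proof}

For $d=2$, the regularity of the powers was computed in \cite[Section 3]{ERT}. Theorem~\ref{thm:betti} gives it for every $d$.

\begin{Corollary}\label{cor:reg}
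Let $\ell$ be the largest length of a sequence $a^1\prec\cdots\prec a^\ell$ in $D_d(G)$. Then $\reg J_{G,d}^k=dk+(d-1)(\ell-1)$ for every $k\geq1$.
\end{Corollary}

\begin{proof}
By \eqref{eq:jump}, every chain has at most $\ell-1$ jumps. So only the values $s\leq\ell-1$ contribute in Theorem~\ref{thm:betti}. Adding $k-1$ copies of $a^\ell$ to a longest sequence gives a chain which contributes for $s=i=\ell-1$.
\end{proof}

\section{Depth of powers}\label{S:Depth}

\begin{Theorem}\label{thm:depth}
Let $G$ be a closed graph, $d\geq2$, and $J=J_{G,d}$. For every $k\geq1$,
\[
\depth\frac{S}{J^k}=\depth\frac{S}{\ini_<(J^k)}=dn-1-\max\{\gamma(C)+\delta(C):\ |C|-\delta(C)\leq k\},
\]
where $C$ runs over the chains in $D_d(G)$. In particular, the depth function of $J$ is non-increasing.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:betti}, both $\pd J^k$ and $\pd\ini_<(J^k)$ are equal to
\[
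\max\{\gamma(C)+s:\ |C|=k+s,\ 0\leq s\leq\delta(C)\}.
\]
A chain occurring here satisfies $|C|-\delta(C)\leq k$ and $\gamma(C)+s\leq\gamma(C)+\delta(C)$. Conversely, let $|C|-\delta(C)\leq k$. Repeating the last entry of $C$ changes neither $\gamma(C)$ nor $\delta(C)$. So we may assume that $|C|=k+\delta(C)$, and take $s=\delta(C)$. Hence $\pd J^k$ is the maximum in the statement, and the Auslander--Buchsbaum formula gives the depth. The last assertion holds because the set of chains over which we maximize grows with $k$.
\end{proof}

For the rest of this section, $d=2$. The endpoints of the intervals in \eqref{eq:d2} weakly increase along a chain, so
\[
\gamma(C)=|\Gamma(c^1)|+\sum_{h\geq2}|\Gamma(c^h)\setminus\Gamma(c^{h-1})|.
\]
Thus the maximum in Theorem~\ref{thm:depth} can be computed by a recursion on $k$ and on the last edge of the chain.

We next determine when the depth function becomes constant. Consider the maximal intervals $[\lambda,\mu]$ with $\lambda<\mu$ such that $\rho(p)\geq\min\{p+2,\mu\}$ for $\lambda\leq p<\mu$. We call them the \emph{blocks} of $G$, and list them from left to right as $[\lambda_1,\mu_1],\ldots,[\lambda_r,\mu_r]$. Apart from isolated vertices, they are the indecomposable components considered in \cite{ERT}. Two blocks share at most one vertex, and every edge lies in exactly one block. If $G$ has $\kappa$ connected components, then $\sum_h(\mu_h-\lambda_h)=n-\kappa$.

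By maximality, $\rho(\mu_h-1)=\mu_h$. Hence the non-decreasing function $\sigma(p)=\rho(p)-1$ maps $[\lambda_h,\mu_h-1]$ to itself, and $\sigma(p)>p$ for $\lambda_h\leq p<\mu_h-1$. Let $\tau_h\geq0$ be the smallest integer with $\sigma^{\tau_h}(\lambda_h)=\mu_h-1$. Note that $\tau_h=0$ if and only if the block is a single edge.

\begin{Proposition}\label{pr:dstab}
With the above notation, $\depth S/J_G^k\geq r+2\kappa$ for all $k\geq1$. Equality holds if and only if
\[
k\geq1+\sum_{h:\ \tau_h>0}(2\tau_h-1).
\]
\end{Proposition}

For connected graphs, the limit value $r+2$ was found in \cite[Theorem 2.10]{ERT}. For monomial edge ideals, the power at which the depth stabilizes is described in \cite{LTT} by means of ear decompositions. We argue directly from Theorem~\ref{thm:depth}.

\begin{proof}
For a chain $C$, let $C_h$ be its part in the $h$th block. By \eqref{eq:d2}, $\Gamma(C_h)$ is contained in
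\[
\Omega_h=\{x_v:\lambda_h<v<\mu_h\}\cup\{y_v:\lambda_h+1<v\leq\mu_h\}.
\]
These sets are pairwise disjoint, and $|\Omega_h|=2(\mu_h-\lambda_h-1)$. Again by \eqref{eq:d2}, each passage of $C$ from one block to another is a jump. Therefore
\begin{equation}\label{eq:additive}
\begin{aligned}
\gamma(C)+\delta(C)+1&=\sum_{C_h\neq\emptyset}(\gamma(C_h)+\delta(C_h)+1),\\
|C|-\delta(C)-1&=\sum_{C_h\neq\emptyset}(|C_h|-\delta(C_h)-1).
\end{aligned}
\end{equation}
By \eqref{eq:jump} and (A2), the entry at each jump of $C_h$ supplies two variables of $\Omega_h\setminus\Gamma(C_h)$, and different jumps supply different variables. So $\gamma(C_h)+2\delta(C_h)\leq|\Omega_h|$. It follows that
\[
\gamma(C)+\delta(C)+1\leq\sum_{h=1}^r(|\Omega_h|+1)=2n-2\kappa-r.
\]
Equality holds if and only if $C_h\neq\emptyset$ and $\Gamma(C_h)=\Omega_h$ for all $h$. In that case all $\delta(C_h)$ vanish, and $|C|-\delta(C)=1+\sum_h(|C_h|-1)$.

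By Theorem~\ref{thm:depth}, it remains to find the smallest length of a chain $C_h$ in the $h$th block with $\Gamma(C_h)=\Omega_h$. If $\tau_h=0$, this length is $1$. We assume $\tau_h>0$, drop the index $h$, and show that the length is $2\tau$.

Set $\alpha_i=\sigma^i(\lambda)$. The edges $(\alpha_i,\alpha_i+1)$ and $(\alpha_i,\alpha_{i+1}+1)$, for $0\leq i<\tau$, form a chain of length $2\tau$. The two edges with index $i$ contribute the variables $x_v$ and $y_{v+1}$ with $\alpha_i<v\leq\alpha_{i+1}$. So this chain covers $\Omega$.

Conversely, let $(p_1,q_1)\leq\cdots\leq(p_m,q_m)$ be a chain in the block which covers $\Omega$. Since it covers $x_{\lambda+1}$, $y_{\lambda+2}$ and $x_{\mu-1}$, we have $(p_1,q_1)=(\lambda,\lambda+1)$ and $q_m=\mu$. In particular, $m\geq2$. We claim that, for $i<m$,
\[
p_{i+1}<q_i\quad\text{and}\quad q_{i+1}\leq\rho(p_i).
\]
The first inequality is trivial if $q_i=\mu$. Otherwise $x_{q_i}\in\Omega$, so $p_g<q_i<q_g$ for some $g$, and necessarily $g>i$. The second one is trivial if $\rho(p_i)=\mu$. Otherwise $y_{\rho(p_i)+1}\in\Omega$, so $q_g\leq\rho(p_i)<\rho(p_g)$ for some $g$, and again $g>i$. This proves the claim.

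We obtain $p_1=p_2=\lambda$ and $p_{i+2}\leq\sigma(p_i)$, whence $p_i\leq\sigma^{\lfloor(i-1)/2\rfloor}(\lambda)$. Consequently,
\[
\mu-1=q_m-1\leq\sigma(p_{m-1})\leq\sigma^{\lfloor m/2\rfloor}(\lambda),
\]
and $m\geq2\tau$.
\end{proof}

\begin{Remark}\label{rem:CM}
By \cite[Theorem 3.1]{EHH}, $J_G$ is Cohen--Macaulay exactly when all the blocks are cliques. Let their dimensions be $d_1\geq\cdots\geq d_r$. A chain inside a block of dimension $d_h$ has no jumps. It has $\gamma=d_h-1$ if its length is one, and the largest value of $\gamma$ for any greater length is $2(d_h-1)$. By \eqref{eq:additive}, an optimal chain in Theorem~\ref{thm:depth} takes one edge in every block and a second edge in the $\min\{k-1,r\}$ largest blocks. Thus
\[
\depth\frac{S}{J_G^k}=n+\kappa-\sum_{h=1}^{\min\{k-1,r\}}(d_h-1),
\]
which is \cite[Theorem 2.1 and Proposition 2.6]{ERT}.
\end{Remark}

\begin{Example}
Let $G$ have the maximal cliques $[1,3]$ and $[2,4]$, so that $J_G$ is not Cohen--Macaulay. The edges are $12<13<23<24<34$, and the corresponding sets $\Gamma$ are $\{y_3\},\{x_2\},\{y_4\},\{x_3\},\emptyset$. The only relations $\prec$ are $12\prec24$, $12\prec34$ and $13\prec34$. Theorem~\ref{thm:betti} gives the Betti tables
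\[
\begin{array}{c|cccc}
J_G&0&1&2&3\\ \hline
2&5&4&-&-\\
3&-&3&4&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
J_G^2&0&1&2&3\\ \hline
4&15&20&6&-\\
5&-&8&12&4
\end{array}
\]
There is one block, and $\tau_1=2$. The depth of $S/J_G^k$ is $4$ for $k\leq3$ and $3$ for $k\geq4$.
\end{Example}

\section{Open Problems}\label{S:Open}

Our proof describes the Koszul homology of $J_G^k$, but it does not produce the maps in a resolution.

\begin{Problem}
Construct the minimal free resolution of $J_G^k$ on a basis indexed by the triples $(C,T,F)$, where $C$ is a chain, $T$ is a set of $|C|-k$ jumps of $C$, and $F\subseteq\Gamma(C)$.
\end{Problem}

The conjecture of Almousa and VandeBogert concerns lcm-closed determinantal facet ideals \cite{AV}, a class which contains the unit interval ones. We have not treated this larger class.

\begin{Question}
Let $J$ be an lcm-closed determinantal facet ideal of maximal minors. Do $J^k$ and $\ini_<(J^k)$ have the same graded Betti numbers for all $k\geq1$?
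\end{Question}

\end{document}
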